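# Functional theory for Bose-Einstein condensates in the thermodynamic limit: error bounds and the three-body correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogoliubov functional of Liebert and Schilling approximates the universal functional of a homogeneous condensate and predicts a force that diverges as $D^{-1/2}$ at small depletion $D$. We prove that its error is at most a constant times the number of non-condensed bosons, uniformly in particle number and volume. This holds for every continuous, summable and thermodynamically stable pair potential, and it fails for every unstable one. The force and its prefactor follow with the same uniformity. For a class of lattice models that includes the Bose-Hubbard model in any dimension, we then determine the exact ensemble functional in the thermodynamic limit up to $O(D^2)$. Girardeau's pair functional is exact through order $D$ and misses an explicit three-body term of order $D^{3/2}$.

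## I. Introduction

Bose-Einstein condensation (BEC) is defined through the largest eigenvalue of the one-particle reduced density matrix [1]. Reduced density matrix functional theory [2] takes this matrix as its variable, which makes it a natural framework for condensates [3]. Its central unknown is the universal interaction functional $\mathcal F$.

For homogeneous systems, Liebert and Schilling [4] derived two approximations to $\mathcal F$ from the pair states of Bogoliubov and Girardeau [5]. Their gradients diverge at complete condensation, an effect named the BEC force. Since a restricted variational search gives only an upper bound, Ref. [4] left three problems open: to bound the error, to prove the force for the exact functional, and to find the higher-order terms.

Later work established the force for finite systems. Maciążek [6] treated general pair interactions with a trial state containing at most two non-condensed bosons. Wang and Schilling [7] found a closed formula for the leading divergence at general boundary points of the domain, and Ref. [8] gives a general finite-dimensional framework. To our knowledge, none of these works controls the remainder uniformly in the system size. A macroscopic condensate requires such control, because its number of non-condensed bosons is extensive. Rigorous results on Bogoliubov theory, for instance on the mean-field spectrum [9], the energy at high density [10] and the depletion of the dilute gas [11], concern a prescribed kinetic energy. They do not determine $\mathcal F$ at arbitrary occupation numbers.

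Here we address all three problems with estimates that survive the thermodynamic limit. Theorem 1 bounds the error of the Bogoliubov functional and shows that stability of the interaction decides whether such a bound exists. Theorem 2 gives the first term beyond both functionals of Ref. [4]. Three-body correlations are known to lower the energy of pair states [12] and are used in rigorous energy estimates [13]. What is new is their closed form as a functional of the occupation numbers, with matching upper and lower bounds. Theorem 3 proves the BEC force.

Section II fixes the notation and Sec. III derives the functional. Examples follow in Sec. IV and the force in Sec. V. The longer estimates are carried out in the appendices.

## II. Notation and concepts

### A. Homogeneous systems

We consider $N\ge2$ spinless bosons on a $d$-dimensional torus of integer side $L$, with $V=L^d$ and $\rho=N/V$. The torus is either continuous or a cubic lattice with odd $L$, in which case integrals mean sums. The interaction is $\hat W=\sum_{i<j}W(x_i-x_j)$, with $W$ real, even and continuous, and $W_p=\int W(x)e^{-ipx}dx$.

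We tile space by unit cells $\Delta$, which are single sites on the lattice, and set
$$\|W\|=\sum_\Delta\sup_\Delta|W| .$$
This norm dominates $\|W\|_1$, $\|W\|_2$ and $\|W\|_\infty$. In the thermodynamic limit, $W(x)=\sum_{l\in\mathbb Z^d}w(x+Ll)$ for a fixed potential $w$ with $\|w\|<\infty$, so that $\|W\|\le\|w\|$.

Momentum sums exclude zero unless stated otherwise. As in Ref. [4], the variable is the vector $\mathbf n$ of occupation numbers $n_p=n_{-p}$. We write
$$N_+=\sum_pn_p=ND,\qquad \rho_0=\frac{N-N_+}V,\qquad \alpha_p=\sqrt{n_p(1+n_p)} .$$
The pure functional $\mathcal F(\mathbf n)$ is the infimum of $\langle\hat W\rangle$ over $N$-boson vectors with these occupation numbers. Admitting mixed states gives the convex ensemble functional $\bar{\mathcal F}\le\mathcal F$. Both yield the same ground state energies. For a state $\Gamma$ we use $\|A\|_\Gamma=\langle A^\dagger A\rangle^{1/2}$.

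### B. Pair functionals

Let $E_H=W_0N(N-1)/2V$ and $\tilde N=\sqrt{N(N-1)}$. The Bogoliubov functional is
$$\mathcal F_B=\frac{\tilde N}V\sum_p\big(W_pn_p-|W_p|\alpha_p\big). \tag{1}$$
Reference [4] has $N$ in place of $\tilde N$, which makes no difference in the thermodynamic limit. For $W_p>0$ and small depletion, its Girardeau functional is
$$\mathcal F_G=\rho_0\sum_pW_p(n_p-\alpha_p)+\frac1{2V}\sum_{p,q}W_{p-q}(n_pn_q+\alpha_p\alpha_q). \tag{2}$$

### C. Stability

A potential is *stable* if $\sum_{i<j\le k}W(x_i-x_j)\ge-Bk$ for some $B$ and all configurations [14]. Repeating each point many times shows that this is equivalent to
$$\sum_{i,j}W(x_i-x_j)\ge0 . \tag{3}$$
Applying (3) to many periodic copies of a configuration shows that $W$ is stable whenever $w$ is. Stability allows both $W(x)$ and $W_p$ to change sign.

### D. Separation of the condensate

Let $b_x=V^{-1/2}\sum_pe^{ipx}a_p$, $\mathcal N=\sum_p\hat n_p$ and $\hat r=(N-\mathcal N)/V$. We identify the $N$-boson space with the subspace $\mathcal N\le N$ of the Fock space of nonzero modes [15]. Sorting $\hat W$ by the number of condensate operators gives
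$$\hat W-E_H=\frac1V\sum_pW_p\Big[\hat n_0\hat n_p+\tfrac12\big(a_0^{\dagger2}a_pa_{-p}+\text{h.c.}\big)\Big]+\big(\hat r^{1/2}X+\text{h.c.}\big)+Q-\frac{W_0}{2V}\mathcal N(\mathcal N-1), \tag{4}$$
where
$$X=\iint W(x-y)\,b_y^\dagger b_xb_y,\qquad Q=\frac12\iint W(x-y)\,b_x^\dagger b_y^\dagger b_yb_x .$$
In every state, the Cauchy-Schwarz inequality gives
$$|\langle a_0^{\dagger2}a_pa_{-p}\rangle|^2\le n_p\,\langle(\hat n_{-p}+1)\hat n_0(\hat n_0-1)\rangle\le\tilde N^2\alpha_p^2 . \tag{5}$$

## III. Derivation of the universal functional

### A. A pair state with prescribed occupation numbers

An upper bound needs a state with exactly $N$ particles and exactly the given $\mathbf n$. Assume $D\le1/8$ and, for now, that finitely many $n_p$ are nonzero. Label the occupied pairs $\{p,-p\}$ by $j$. Let $|k\rangle$ have $k_j$ bosons in each mode of pair $j$ and $N-2K$ in the condensate, where $K=\sum_jk_j$. With $m=\lfloor N/2\rfloor$ and $\sigma_j=\pm1$ the sign of $W_p$, set
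$$\Psi=\sum_{K\le m}\sqrt{\mathbb P(k)}\,\prod_j(-\sigma_j)^{k_j}|k\rangle,\qquad \mathbb P(k)=\frac1{Z_m}\prod_jz_j^{k_j}. \tag{6}$$
The means of a finite exponential family fill the interior of the convex hull of its support. We can therefore choose $z_j>0$ with $\mathbb E\,k_j=n_j$. Appendix A shows that
$$\langle\Psi|\hat W|\Psi\rangle\le E_H+\mathcal F_B+C_0N_+\big(\|W\|_\infty+\rho D\|W\|_1\big), \tag{7}$$
with an absolute constant $C_0$.

For infinitely many occupied modes, truncate $\mathbf n$ to $|p|\le p_{\max}$. The resulting states have uniformly small momentum tails, so a subsequence converges in norm as $p_{\max}\to\infty$. The limit has occupation numbers $\mathbf n$. It obeys (7) because $\hat W$ is bounded at fixed $N$.

### B. Lower bound for stable interactions

The difficulty is the cubic term in (4), since $\mathbf n$ does not prevent the non-condensed bosons from clustering. For $W\ge0$ this term can be absorbed into $Q$ by completing a square, as in Ref. [16]. Appendix B shows that stability alone suffices:
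$$Q+s(X+X^\dagger)\ge-C_d(1+s^2)^2\|W\|\,\mathcal N\qquad(s\ge0), \tag{8}$$
where $C_d$ depends only on $d$.

To replace $s$ by the operator $\hat r^{1/2}$, take independent random signs $\xi_k$ with mean $\sqrt{1-k/N}$ for $0\le k<N$. Conjugation by the unitary $\prod_{k<\mathcal N}\xi_k$ fixes $Q$ and $\mathcal N$ and turns $X$ into $\xi_{\mathcal N}X$. Averaging (8) at $s=\sqrt\rho$ therefore gives
$$Q+\big(\hat r^{1/2}X+\text{h.c.}\big)\ge-C_d(1+\rho)^2\|W\|\,\mathcal N .$$
By (5), the pair terms in (4) are at least $-(\tilde N/V)\sum_p|W_p|\alpha_p$. The two remaining terms of (4), and the linear part of (1), are each at most $\rho\|W\|_1N_+$ in modulus. After enlarging $C_d$, every state thus obeys
$$\langle\hat W\rangle\ge E_H+\mathcal F_B-C_d(1+\rho)^2\|W\|N_+ . \tag{9}$$

### C. Lower bound for interactions of positive type

If all $W_p\ge0$, the dependence on $\rho$ can be removed. We use the uncertainty inequality of Pitaevskii and Stringari [17]. With $\hat\rho_p=\sum_ka_k^\dagger a_{k+p}$, summed over all $k$,
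$$\hat W-E_H=\frac1{2V}\sum_pW_p\big(\hat\rho_p^\dagger\hat\rho_p-N\big).$$
Let $B=a_0^\dagger a_p-a_{-p}^\dagger a_0$. Then $\langle[\hat\rho_p^\dagger,B]\rangle=-2(n_0-n_p)$. From (5), $n_0+n_p\le N$ and $\langle\hat n_0\hat n_p\rangle\le(N-1)n_p$ we get
$$\|B\|_\Gamma^2,\ \|B^\dagger\|_\Gamma^2\le y_+,\qquad y_\pm=N+2\tilde N(n_p\pm\alpha_p).$$
Since $\hat\rho_p$ is normal, Cauchy-Schwarz gives $\langle\hat\rho_p^\dagger\hat\rho_p\rangle\ge(n_0-n_p)^2/y_+$.

Now $n_p\le N_+/2$, so $(n_0-n_p)^2\ge N^2(1-3D)$ for $D\le1/8$. Moreover $0<y_-\le N$ and
$$y_+y_-=N^2+4\tilde N(N-\tilde N)n_p\le N^2(1+2D).$$
Hence $\langle\hat\rho_p^\dagger\hat\rho_p\rangle\ge y_--5N_+$. Summing, with $\sum_pW_p\le VW(0)$, gives
$$\langle\hat W\rangle\ge E_H+\mathcal F_B-\tfrac52W(0)N_+ . \tag{10}$$

### D. Accuracy of the Bogoliubov functional

Suppose next that $w$ is unstable. Smearing a configuration that violates (3) gives a real, bounded, compactly supported, normalized orbital $\varphi$ with $\iint w(x-y)\varphi(x)^2\varphi(y)^2<0$. Let $\varphi_L$ be its normalized projection orthogonal to the constants on the torus.

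Put $k=\lfloor DN\rfloor$ bosons into $\varphi_L$ and the rest into the condensate. This state has interaction energy
$$\tfrac12k(k-1)\iint W(x-y)\varphi_L(x)^2\varphi_L(y)^2+O(N)\le-cN^2$$
for some $c>0$ and large $L$. On the other hand, $E_H+\mathcal F_B=O(N)$, because
$$\sum_p|W_p|\alpha_p\le\|W\|_1N_++\|W\|_2\sqrt{VN_+}. \tag{11}$$
Together with (7), (9) and (10), this proves the first main result.

**Theorem 1.**

(a) *If $W$ is stable, then for all $N\ge2$, all $L$ and all $\mathbf n$ with $D\le1/8$,*
$$|\mathcal F-E_H-\mathcal F_B|\le c_WN_+,\qquad|\bar{\mathcal F}-E_H-\mathcal F_B|\le c_WN_+, \tag{12}$$
*where $c_W=C(1+\rho)^2\|W\|$ and $C$ depends only on $d$.*

(b) *If all $W_p\ge0$, then $c_WN_+$ may be replaced by $CN_+\big(W(0)+\rho D\|W\|_1\big)$ with an absolute constant $C$.*

(c) *If $w$ is unstable, then for every $\rho>0$ and $0<D<1$ there are vectors $\mathbf n$, with depletion tending to $D$, for which $(\mathcal F-E_H-\mathcal F_B)/N\to-\infty$ in the thermodynamic limit.*

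For a fixed shape of $\mathbf n$ that overlaps with $W_p$, $\mathcal F_B/N$ is of order $\sqrt D$, while the error per particle is $O(D)$.

### E. The three-body functional

We now work on the lattice and assume $w\ge0$, with a strictly positive Fourier transform. We take
$$n_p=\delta^2\nu(p), \tag{13}$$
where $\nu$ is even, strictly positive and has an absolutely convergent Fourier series. Then $D$ is proportional to $\delta^2$. In this subsection and in Appendices C and D, $\delta$ is small, $L$ is large, and constants depend only on $w$, $\nu$ and the limiting density.

Define
$$v_p=\sqrt{n_p},\quad u_p=\sqrt{1+n_p},\quad\phi_p=\frac{v_p}{u_p},\quad c_p=u_pa_p+v_pa_{-p}^\dagger,\quad\omega_p=\frac{\rho_0W_p}{2\alpha_p}.$$
All $\omega_p$ are of order $1/\delta$. For nonzero momenta with $p+q+r=0$, put
$$\Lambda_{pqr}=\phi_p(W_q+W_r)+\phi_q(W_r+W_p)+\phi_r(W_p+W_q),\qquad t_{pqr}=\frac{\sqrt{\rho_0}\,\Lambda_{pqr}}{\omega_p+\omega_q+\omega_r},$$
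$$T_p=\frac1{2\sqrt V}\sum_{q+r=-p}t_{pqr}a_q^\dagger a_r^\dagger,\qquad\tau_p=\frac1{2V}\sum_{q+r=-p}t_{pqr}^2 .$$

Let $|f|_*$ be the $\ell^1$ norm of the Fourier coefficients of a function of one or several momenta. This norm is submultiplicative and does not grow under restriction to the discrete Brillouin zone. Removing a zero momentum costs at most a factor 2. By the Wiener-Lévy theorem [18], $|h\circ f|_*$ is finite if $|f|_*$ is finite and $h$ is analytic near the range of $f$. Apply this at $\delta=0$ to $\sqrt\nu$, $1/\sqrt\nu$ and the inverse of $\delta(\omega_p+\omega_q+\omega_r)$, and expand in $\delta^2$. The result is
$$|u|_*\le C,\qquad|v|_*+|\Lambda|_*\le C\delta,\qquad|t|_*\le C\delta^2 .$$

For a translation-invariant state $\Gamma$ with occupation numbers (13), we measure the deviation from a pair state by
$$\kappa_p=\|c_p\|_\Gamma^2,\qquad\kappa=\frac1V\Big(1+\sum_p\kappa_p\Big),\qquad\chi=\sum_xW(x)\|Y_{x0}\|_\Gamma^2 .$$
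Here $Y_{xy}=b_xb_y+\alpha(x-y)$ and $\alpha(x)=V^{-1}\sum_p\alpha_pe^{ipx}$. Appendix C shows that every such $N$-boson state satisfies
$$\frac{\langle\hat W\rangle-E_H-\mathcal F_G}V=\frac1V\sum_p\omega_p\Big(\kappa_p-2\operatorname{Re}\langle T_p^\dagger a_p\rangle\Big)+\frac\chi2+O\big(\kappa+\sqrt{\kappa\chi}+\delta^4\big). \tag{14}$$
Averaging over translations changes neither $\mathbf n$ nor $\langle\hat W\rangle$, so it suffices to minimize (14).

We first bound $T_p^\dagger$. Adjoin an empty auxiliary zero mode, so that normal-ordered expectations of $b_x$ become those of canonical site operators. The inequality $2m_xm_y\le m_x^2+m_y^2$ for site occupations, together with $W(0)\ge w(0)>0$, gives
$$\|b_xb_y\|_\Gamma^2\le\|b_x^2\|_\Gamma^2+\|b_x\|_\Gamma^2\le C(\chi+\delta^2).$$
The Fourier transform of $T_p^\dagger$ is a combination of the $b_xb_y$ whose coefficients have $\ell^1$ norm $O(\delta^2)$. By Parseval's identity,
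$$\frac1V\sum_p\|T_p^\dagger\|_\Gamma^2\le C\delta^4(\chi+\delta^2). \tag{15}$$
Commuting $T_p^\dagger$ with $T_p$ also gives
$$\|T_p\|_\Gamma^2\le(1+C\delta^2)\tau_p+\|T_p^\dagger\|_\Gamma^2. \tag{16}$$

Now insert $a_p=c_p/u_p-\phi_pa_{-p}^\dagger$ into (14). The operator $a_{-p}^\dagger$ commutes with $T_p^\dagger$, since $q=-p$ would force $r=0$. As $\omega_p\phi_p=O(1)$, Eq. (15) bounds its contribution by $C\delta^3\sqrt{\chi+\delta^2}$.

The error term of (14) is at least $-\chi/4-C\kappa-C\delta^4$. For each $p$ it remains to use
$$(\omega_p-C)\kappa_p-2\omega_p\|T_p\|_\Gamma\sqrt{\kappa_p}\ge-(1+C\delta)\,\omega_p\|T_p\|_\Gamma^2 .$$
By (15) and (16), the right side of (14) is therefore at least
$$-\frac{1+C\delta}V\sum_p\omega_p\tau_p+\frac\chi4-C\delta^3\big(\chi+\sqrt\chi\big)-C\delta^4-\frac CV\ \ge\ -\frac1V\sum_p\omega_p\tau_p-C\delta^4-\frac CV ,$$
where we used $\omega_p\tau_p=O(\delta^3)$.

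Appendix D constructs a state that attains this value up to $O(\delta^4)$. Finally, symmetrizing over $p,q,r$ gives $-\sum_p\omega_p\tau_p=\mathcal F_3+O(V\delta^5)$, where
$$\mathcal F_3=-\frac1{3V}\sum_{p+q+r=0}\frac{\big[\sqrt{n_p}(W_q+W_r)+\sqrt{n_q}(W_r+W_p)+\sqrt{n_r}(W_p+W_q)\big]^2}{W_p/\sqrt{n_p}+W_q/\sqrt{n_q}+W_r/\sqrt{n_r}} . \tag{17}$$
This yields the second main result.

**Theorem 2.** *Let $w\ge0$ be a summable lattice potential with strictly positive Fourier transform, let $N/V$ tend to a positive limit, and let $\mathbf n$ be as in (13). There are $C$ and $\delta_0>0$ such that, for $0<\delta\le\delta_0$,*
$$\limsup_{L\to\infty}\frac1V\big|\bar{\mathcal F}-E_H-\mathcal F_G-\mathcal F_3\big|\le C\delta^4 . \tag{18}$$

The term $\mathcal F_3$ is strictly negative, of order $V\delta^3$, and independent of the density at fixed $\mathbf n$. Hence $\mathcal F_G$ is exact through order $D$ and no further. Since $\mathcal F_G-\mathcal F_B$ is positive and of order $V\delta^2$, the order of the error in (12) is optimal.

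## IV. Illustration and applications

### A. Dense Bose gas

Let $W_p\ge0$, and let $\rho\to\infty$ with a fixed integrable profile $n_p$ that overlaps with $W_p$. The profile may be singular at $p=0$, as Bogoliubov's distribution is in three dimensions. Then $\mathcal F_B$ is of order $\rho V$ and $\rho D$ stays bounded. By Theorem 1(b) the error is $O(V)$. The relative error is thus $O(1/\rho)$, uniformly in the volume.

### B. Bose-Hubbard model

For an on-site repulsion $U>0$ one has $W_p=U$, and (17) becomes
$$\mathcal F_3=-\frac{4U}{3V}\sum_{p+q+r=0}\frac{(\sqrt{n_p}+\sqrt{n_q}+\sqrt{n_r})^2}{n_p^{-1/2}+n_q^{-1/2}+n_r^{-1/2}} .$$
For the flat profile $n_p=\delta^2$, the thermodynamic limit is, in every dimension,
$$\frac{\bar{\mathcal F}}{UV}=\frac{\rho^2}2-\rho\delta+\Big(\rho+\frac12\Big)\delta^2-\Big(3+\frac\rho2\Big)\delta^3+O(\delta^4).$$
Girardeau's functional would give $1-\rho/2$ as the coefficient of $\delta^3$.

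Adding a nearest-neighbour repulsion $U_1$ preserves stability. For $2dU_1>U$ the coefficients $W_p$ change sign, and Theorem 1 confirms the sign rule of Ref. [4] that produces $|W_p|$ in (1). For $U<0$ the model is unstable and Theorem 1(c) applies.

## V. Repulsive Bose-Einstein condensation force

Reference [4] points out that bounds on a functional need not control its gradient, since the functional could oscillate between them. Convexity of $\bar{\mathcal F}$ removes this obstacle.

Let $W$ be stable. Let $\mathbf n$, with $D\le1/12$, belong to a ground state of $\sum_p\varepsilon_p\hat n_p+\hat W$, where $\varepsilon_p=\varepsilon_{-p}$ and $\sum_p|\varepsilon_p|n_p<\infty$. Then $\mathbf n$ minimizes $\boldsymbol\varepsilon\cdot\mathbf n+\bar{\mathcal F}$. Thus $\boldsymbol\varepsilon$ is the exact force, and it equals $-\nabla\bar{\mathcal F}$ wherever the gradient exists. Put
$$M=\frac{\tilde N}V\sum_p|W_p|\sqrt{n_p},\qquad g_p=\varepsilon_p+\frac{\partial\mathcal F_B}{\partial n_p},$$
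omitting empty modes.

Compare $\mathbf n$ with $n_p'=n_p(1-\theta\operatorname{sgn}g_p)$ for $0<\theta\le1/2$. The second derivative of $-\sqrt{n(1+n)}$ is at most $n^{-3/2}/4$. The Taylor remainder of $\mathcal F_B$ between the two points is therefore at most $\theta^2M/2$. Minimality and (12) give
$$0\le-\theta\sum_pn_p|g_p|+\tfrac12\theta^2M+\tfrac52c_WN_+ .$$
Choosing $\theta=\min\{1/2,\sqrt{5c_WN_+/M}\}$ proves the following.

**Theorem 3.** *Under these assumptions, for all $N\ge2$ and all $L$,*
$$\sum_pn_p\Big|\varepsilon_p+\frac{\partial\mathcal F_B}{\partial n_p}\Big|\le\sqrt{5c_WMN_+}+10c_WN_+ . \tag{19}$$

Consider a straight path $n_p=D\,m_p$ with $\sum_pm_p=N$. Along it $M=NA\sqrt D$, where
$$A=\frac{\tilde N}{NV}\sum_p|W_p|\sqrt{m_p}\le\sqrt\rho\,\|W\|_2 .$$
Also $\sum_pn_p\,\partial\mathcal F_B/\partial n_p=-M/2+O(\rho\|W\|_1N_+)$. Each one-sided derivative of the convex function $D\mapsto\bar{\mathcal F}$ is a subgradient, so the same argument applies with $\mathbf n'=(1\pm\theta)\mathbf n$. It gives
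$$\frac1N\frac{d\bar{\mathcal F}}{dD}=-\frac A{2\sqrt D}+O\big(D^{-1/4}\big), \tag{20}$$
with a constant that depends only on $d$, $\rho$ and $\|W\|$. This is the force of Ref. [4], with the same prefactor. Because the error is uniform, the thermodynamic limit may be taken before $D\to0$.

## VI. Summary and conclusion

For stable interactions, the Bogoliubov functional is the leading term of the exact functional near complete condensation, uniformly in the system size, and the BEC force carries over to macroscopic systems. For unstable interactions, collapse of the non-condensed bosons rules out such a uniform statement. For the lattice models of Theorem 2, the functional $\mathcal F_G+\mathcal F_3$ reduces the error per particle from $O(D)$ to $O(D^2)$.

Some questions remain. Coulomb and hard-core potentials are not covered. The upper bound in Theorem 2 is proved only for the ensemble functional, and that theorem excludes profiles that diverge at $p=0$. Theorem 3 controls the force in a weighted mean over momenta and not mode by mode.

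## Appendix A: Energy of the pair state

We show that all corrections to $E_H+\mathcal F_B$ are $O(R)$, where $R=N_+(\|W\|_\infty+\|W\|_1N_+/V)$. We use $|W_p|\le\|W\|_1\le V\|W\|_\infty$ and $\|W\|_2^2\le\|W\|_1\|W\|_\infty$.

*Moments.* The law $\mathbb P$ is that of a canonical ideal Bose gas, whose occupation numbers are negatively correlated [19]. We recall the argument. The sequence $Z_m$ is a convolution of geometric sequences and hence log-concave, so $Z_{m-a-b}Z_m\le Z_{m-a}Z_{m-b}$. For $i\ne j$,
$$\mathbb P(k_i\ge a,\,k_j\ge b)=z_i^az_j^b\frac{Z_{m-a-b}}{Z_m}\le\mathbb P(k_i\ge a)\,\mathbb P(k_j\ge b).$$
Likewise $\mathbb P(k_j\ge a+b)\le\mathbb P(k_j\ge a)\mathbb P(k_j\ge b)$. Summing over $a,b\ge1$ gives $\mathbb E\,k_ik_j\le n_in_j$ and $\mathbb E\,k_j(k_j-1)\le2n_j^2$. Therefore
$$\mathbb E[k_j(K-1)]\le n_jN_+,\qquad\langle\mathcal N^2\rangle\le2N_+(1+N_+). \tag{A1}$$

*Weights.* Let $\eta=2N_+/(N-1)\le1/2$. Shifting $k_j$ by one gives $n_j=z_j\mathbb E[(k_j+1)1_{K<m}]$. By (A1),
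$$\mathbb E[(k_j+1)1_{K=m}]\le\frac{\mathbb E[(k_j+1)K]}m\le(n_j+1)\eta .$$
It follows that
$$z_j\le\frac{n_j}{(1-\eta)(1+n_j)}\le2\min\{n_j,1\}. \tag{A2}$$

*Quadratic terms.* For $p$ in pair $j$,
$$-\sigma_j\langle a_0^{\dagger2}a_pa_{-p}\rangle=z_j^{-1/2}\,\mathbb E\Big[k_j\sqrt{(N-2K+2)(N-2K+1)}\Big].$$
By concavity, the square root is at least $\tilde N[1-2(K-1)/(N-1)]$ for $K\ge1$. By (A1) and (A2), the right side is at least $\tilde N\alpha_p(1-\eta)^{3/2}$. The loss relative to (1) is at most $C(N_+/V)\sum_p|W_p|\alpha_p$, which is $O(R)$ by (11).

Next, $\langle\hat n_0\hat n_p\rangle=(N-2)n_p-2\mathbb E[k_j(K-1)]$ differs from $\tilde Nn_p$ by at most $2n_p(1+N_+)$. This also contributes $O(R)$.

*Higher terms.* The cubic term vanishes because $\mathcal N$ is even in $\Psi$. The last term of (4) is $O(R)$ by (A1).

In $Q$, a term that annihilates momenta $p,q$ with $p+q\ne0$ must recreate the same two momenta, because $(\hat n_p-\hat n_{-p})\Psi=0$ for all $p$. These terms sum to at most $\|W\|_1\langle\mathcal N^2\rangle/V=O(R)$. The terms with $p+q=0$ equal
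$$\frac1{2V}\int W(x)\,\mathbb E\Big[1_{K<m}\Big|\sum_pe^{ipx}\sigma_p\sqrt{z_p}\,(1+k_p)\Big|^2\Big]dx .$$
Split $1+k_p$ into its two summands. Use Parseval's identity for the first and a uniform bound in $x$ for the second. By (A2), the expression is at most $2\|W\|_\infty N_++2\|W\|_1\langle\mathcal N^2\rangle/V=O(R)$. This proves (7).

## Appendix B: The cubic term for stable interactions

We prove (8) with $b_x$ replaced by the full Bose field $\psi_x$, and with $\mathcal N$ counting all particles. Since $Q$ and $X$ are normal ordered, restriction to states with an empty zero mode then gives (8).

Write $X=\sum_\Delta X_\Delta$, where
$$X_\Delta=\int dy\,\psi_y^\dagger\,\psi(f_{y,\Delta})\,\psi_y,\qquad f_{y,\Delta}=W(\cdot-y)1_\Delta .$$
The operator $X_\Delta$ removes one particle from $\Delta$ and preserves the particle number in every other cell. Let $\pi_\Delta$ project onto states with $\Delta$ empty. For a union of cells $S$, let $P_S$ project onto states whose occupied cells are exactly those of $S$. Then
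$$X=\sum_\Delta\pi_\Delta X_\Delta+\sum_SP_SX_SP_S,\qquad X_S=\sum_{\Delta\subset S}X_\Delta .$$

Consider the first sum. The product $\pi_\Delta\psi_y^\dagger$ vanishes for $y\in\Delta$ and equals $\psi_y^\dagger\pi_\Delta$ otherwise. Also $\|\pi_\Delta\psi(f)\|\le\|f\|_2$ for $f$ supported in $\Delta$. Hence
$$\Big|\sum_\Delta\langle\pi_\Delta X_\Delta\rangle\Big|\le\sup_y\sum_\Delta\|f_{y,\Delta}\|_2\,\langle\mathcal N\rangle\le2^d\|W\|\langle\mathcal N\rangle .$$

Since $Q$ and $\mathcal N$ commute with all $P_S$, it remains to bound $Q+s(X_S+X_S^\dagger)$ in a normalized state in the range of $P_S$. In such a state the volume of $S$ obeys $|S|\le\langle\mathcal N\rangle$.

By (3), $Q+\frac12W(0)\mathcal N\ge0$. Apply the unitary shift $\psi_x\to\psi_x+\zeta_x$ with $\zeta=s1_S$. This gives $Q+s(X_S+X_S^\dagger)\ge-J$, where
$$\begin{aligned}J={}&\iint W(x-y)\Big[\zeta_x^2\psi_y^\dagger\psi_y+\zeta_x\zeta_y\psi_x^\dagger\psi_y+\tfrac12\zeta_x\zeta_y(\psi_x\psi_y+\text{h.c.})+\zeta_x^2\zeta_y(\psi_y+\psi_y^\dagger)+\tfrac12\zeta_x^2\zeta_y^2\Big]\\&+\tfrac12W(0)\int(\psi_x+\zeta_x)^\dagger(\psi_x+\zeta_x).\end{aligned}$$
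The expectations of the six terms are bounded as follows.

- The first two are each at most $s^2\|W\|_1\langle\mathcal N\rangle$.
- The pair term is at most $s^2\langle\mathcal N\rangle^{1/2}\big(\|W\|_1^2\langle\mathcal N\rangle+\|W\|_2^2|S|\big)^{1/2}$, by Cauchy-Schwarz.
- The linear term is at most $2s^3\|W\|_1(|S|\langle\mathcal N\rangle)^{1/2}$.
- The constant is at most $s^4\|W\|_1|S|/2$.
- The last term is at most $W(0)(\langle\mathcal N\rangle+s^2|S|)$.

Thus $\langle J\rangle\le C(1+s^2)^2\|W\|\langle\mathcal N\rangle$, which proves (8).

## Appendix C: Derivation of the energy identity

The constraint $\langle\hat n_{\pm p}\rangle=n_p$ and the definition of $c_p$ give the exact relation
$$\operatorname{Re}\langle a_pa_{-p}\rangle=-\alpha_p+\frac{\kappa_p}{2\alpha_p}. \tag{C1}$$

*Fluctuations.* Let $F=\sum_pf_p(\hat n_p-n_p)$ with $f_p=1$ or $f_p=W_p$. Substituting $a_p=u_pc_p-v_pc_{-p}^\dagger$ gives
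$$F=\sum_p\big(\ell_p^\dagger c_p+c_p^\dagger\ell_p\big),\qquad\ell_p=f_p\Big[\tfrac12(u_p^2+v_p^2)c_p-\alpha_pc_{-p}^\dagger\Big].$$
Hence
$$\langle F^2\rangle=\sum_p\Big(2\operatorname{Re}\langle F\ell_p^\dagger c_p\rangle+\langle[F,c_p^\dagger\ell_p]\rangle\Big).$$
Each commutator is quadratic in the modes $\pm p$ and has bounded expectation. On the subspace $\mathcal N\le N$, which $F$ preserves, $\sum_p\ell_p^\dagger\ell_p\le CV$. So $\|F\|_\Gamma^2\le CV\sqrt\kappa\,\|F\|_\Gamma+CV$, that is,
$$\|F\|_\Gamma\le CV\sqrt\kappa,\qquad\|\hat r-\rho_0\|_\Gamma\le C\sqrt\kappa . \tag{C2}$$

We now evaluate the terms of (4), each divided by $V$.

*Number terms.* By (C2), the term containing $\hat n_0\hat n_p$ equals $\rho_0V^{-1}\sum_pW_pn_p+O(\kappa)$. The last term of (4) is $O(\delta^4+\kappa)$. The part of (2) containing $n_pn_q$ is $O(\delta^4)$ per site.

*Pair term.* The operator $a_0^{\dagger2}/V$ acts as a function of $\mathcal N$ equal to $\hat r+O(1/V)$. Moreover,
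$$\sum_pW_pa_pa_{-p}=\sum_{x,y}W(x-y)Y_{xy}-\sum_pW_p\alpha_p .$$
Since $\langle\hat r\rangle=\rho_0$, replacing that function by $\rho_0$ costs $O(\sqrt{\kappa\chi}+1/V)$. By (C1), what remains is
$$-\frac{\rho_0}V\sum_pW_p\alpha_p+\frac1V\sum_p\omega_p\kappa_p .$$

*Quartic term.* We have $\langle Q\rangle/V=\frac12\sum_xW(x)\|Y_{x0}-\alpha(x)\|_\Gamma^2$. By (C1), $\operatorname{Re}\langle Y_{x0}\rangle=O(\kappa/\delta)$, while $\alpha(x)=O(\delta)$. Therefore
$$\frac{\langle Q\rangle}V=\frac\chi2+\frac1{2V^2}\sum_{p,q}W_{p-q}\alpha_p\alpha_q+O(\kappa).$$

*Cubic term.* Because $\sum_yb_y^\dagger=0$, we may write $X=\sum_{x,y}W(x-y)b_y^\dagger Y_{xy}$. Replacing $\hat r^{1/2}$ by $\sqrt{\rho_0}$ costs $O(\sqrt{\kappa\chi})$. This follows from Cauchy-Schwarz, (C2), $\mathcal N\le N$ and $|\hat r^{1/2}-\sqrt{\rho_0}|\le|\hat r-\rho_0|/\sqrt{\rho_0}$.

In $b_y^\dagger$, insert $a_p^\dagger=c_p^\dagger/u_p-\phi_pa_{-p}$. The part containing $c_p^\dagger$ is again $O(\sqrt{\kappa\chi})$. The other part contributes exactly
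$$-\frac{\sqrt{\rho_0}}{3V^{3/2}}\operatorname{Re}\sum_{p+q+r=0}\Lambda_{pqr}\langle a_pa_qa_r\rangle=-\frac2V\sum_p\omega_p\operatorname{Re}\langle T_p^\dagger a_p\rangle . \tag{C3}$$
Adding the four contributions gives (14).

## Appendix D: A trial state for the three-body functional

As in Ref. [13], we combine a cubic and a quadratic transformation. Here the state must also reproduce $\mathbf n$ exactly.

*Cubic transformation.* Adjoin an auxiliary zero mode, so that Fock space is a tensor product over sites, with operators $\psi_x$ and vacuum $\Omega$. Let
$$\Theta=\frac1{6\sqrt V}\sum_{p+q+r=0}t_{pqr}a_p^\dagger a_q^\dagger a_r^\dagger,\qquad G=\Pi(\Theta-\Theta^\dagger)\Pi,\qquad\Phi=e^G\Omega,$$
where $\Pi$ projects onto at most three bosons per site. The state $\Phi$ is invariant under translations and inversion. It contains only particle numbers divisible by 3.

On the range of $\Pi$, the generator $G$ is a sum of operators acting on at most three sites. The norms of those touching a given site sum to $O(\delta^2)$. Let $O$ be a monomial of bounded degree in the site operators, and expand $e^{-G}\Pi O\Pi e^G$ in nested commutators. Each commutator adds at most two sites to the support. The $k$th term, including its factor $1/k!$, is therefore a sum of operators on at most $\deg O+2k$ sites, with total norm at most $C(C\delta^2)^k$.

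Operators on disjoint sets are uncorrelated in $\Omega$, and two sets $Z,Z'$ overlap for at most $|Z||Z'|$ relative translations. Hence the covariance of the $k$th and $l$th terms of two such expansions, summed in modulus over relative translations, is at most $C(C\delta^2)^{k+l}$.

Apply this to $O=\psi_x$. All terms have zero mean, since they change the particle number by $-1$ modulo 3. The zeroth term annihilates $\Omega$, and the first gives $\psi_x\Theta\Omega$. As $a_p\Theta\Omega=T_p\Omega$, we obtain $\|e^{-G}a_p\Phi-T_p\Omega\|\le C\delta^4$ for every $p$. Therefore
$$\lambda_p:=\|a_p\Phi\|^2=\tau_p+O(\delta^6),\qquad|\lambda|_*\le C\delta^4,\qquad\|\psi_x\Phi\|\le C\delta^2 .$$

*Quadratic transformation.* Define $v_p'>0$ by
$$(1+2v_p'^2)(1+2\lambda_p)=1+2n_p,$$
and put $u_p'=\sqrt{1+v_p'^2}$. Then $v_p'^2=n_p(1+h_p)$ with $|h|_*\le C\delta^2$, so $|v'-v|_*\le C\delta^3$. Let $\mathcal U$ be the Bogoliubov unitary with $\mathcal U^\dagger a_p\mathcal U=u_p'a_p-v_p'a_{-p}^\dagger$. Let $\Gamma$ be the restriction of $\mathcal U\Phi$ to the nonzero modes.

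Since $\langle a_pa_{-p}\rangle_\Phi=0$, the state $\Gamma$ has occupation numbers exactly $n_p$, and
$$\langle a_pa_{-p}\rangle_\Gamma=-\sqrt{\alpha_p^2-\lambda_p(1+\lambda_p)} .$$
By (C1), $\kappa_p=\tau_p+O(\delta^6)$.

To estimate $\chi$, normal order $\mathcal U^\dagger Y_{xy}\mathcal U$. Its constant is $O(\delta^3)$. Its terms $\psi^\dagger\psi^\dagger$ have coefficients of total size $O(\delta^2)$. All other terms have summable coefficients and end in an annihilation operator. As $\Phi$ has at most three bosons per site, it follows that $\chi=O(\delta^4)$.

In (C3), only the terms with three annihilators or three creators survive after conjugation by $\mathcal U$. The latter carry three factors $v'$ and are $O(\delta^6)$. For the former, the commutator expansion gives
$$\langle\psi_x\psi_y\psi_z\rangle_\Phi=\langle\Omega|\psi_x\psi_y\psi_z\Theta|\Omega\rangle+O(\delta^4).$$
Using $|\Lambda|_*\le C\delta$ and $|u'-1|_*\le C\delta^2$, we find that (C3) equals $-2V^{-1}\sum_p\omega_p\tau_p+O(\delta^5)$. The right side of (14), evaluated in $\Gamma$, is thus
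$$-\frac1V\sum_p\omega_p\tau_p+O(\delta^4+1/V). \tag{D1}$$

*Fixing the particle number.* The operator $\mathcal U^\dagger\mathcal N\mathcal U$ is a translation-invariant sum of quadratic monomials with summable coefficients. Overlapping monomials contribute $O(V)$ to its variance. Disjoint ones do so as well, by the covariance bound above.

Let $P$ project onto $\mathcal N\le N$. Since $D\le1/2$, Chebyshev's inequality gives
$$\langle1-P\rangle\le\epsilon:=\frac{\langle\mathcal N(1-P)\rangle}N=O(1/V).$$
Let $|N_p\rangle$ have all $N$ bosons in mode $p$, and set
$$\Gamma'=(1-2\epsilon)P\Gamma P+\mu_0|N_0\rangle\langle N_0|+\sum_p\mu_p|N_p\rangle\langle N_p|,\qquad\mu_p=\frac{n_p-(1-2\epsilon)\langle P\hat n_p\rangle}N .$$
Here $\mu_p\ge0$ and $\sum_p\mu_p\le2\epsilon D+\epsilon\le2\epsilon$. Hence some $\mu_0\ge0$ normalizes $\Gamma'$, and the added weights total at most $3\epsilon$. The result is a translation-invariant $N$-boson state with occupation numbers exactly $\mathbf n$.

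The quantities on the right of (14) are expectations of polynomials in the site operators whose coefficients are summable, uniformly in $L$. With the auxiliary mode reset to its vacuum, the site occupations commute with $P$. Their moments are bounded uniformly in $L$, both in $\Gamma$ and in each $|N_p\rangle$. By Cauchy-Schwarz, passing from $\Gamma$ to $\Gamma'$ changes these expectations by $O(\sqrt\epsilon)$ at fixed $\delta$. Applying (14) to $\Gamma'$ and using (D1) gives the upper bound in (18).
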